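\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\DBNF}{\mathcal{DB}_{NF}^{MAC}}
\newcommand{\DBMU}{\mathcal{DB}_{UC}^{MAC}}
\newcommand{\DBIU}{\mathcal{DB}_{UC}^{IC}}
\newcommand{\done}{\hfill$\square$}

\title{A Short Proof of the Dependence Balance Based Outer Bounds for Gaussian Networks with Cooperation and Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tandon and Ulukus used dependence balance to bound the capacity regions of the two-user multiple access channel (MAC) and interference channel (IC) with generalized feedback. They showed that jointly Gaussian variables exhaust these bounds for three Gaussian models. We give a short, self-contained proof of the bounds and of all three evaluations.

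The first and hardest model is the MAC with noisy feedback. We merge the two feedback signals into one sufficient statistic, and we define the correlation parameter from the sum-rate term instead of from the input covariance. The first step removes the multivariate entropy power inequality from the proof, and the second removes the analysis of $3\times3$ covariance matrices. The answer also becomes simpler: the original three-parameter region equals the cut-set region with its one correlation parameter restricted to an explicit interval.

The other two models are the MAC and the IC with user cooperation. We evaluate them together by the Cauchy--Schwarz inequality. For all three models, we prove strict improvement over the cut-set bound when the forward gains are positive.
\end{abstract}

\section{Introduction}

Feedback lets two transmitters with independent messages correlate their inputs, and Gaarder and Wolf \cite{GW} found that this can enlarge the capacity region of a MAC. For the Gaussian MAC with noiseless feedback, Ozarow \cite{Oz} showed that the cut-set bound is tight. Carleial's generalized feedback model \cite{Car} also covers noisy feedback and the user cooperation channel of Sendonaris, Erkip and Aazhang \cite{SEA}. In these settings a good converse must limit the correlation that the transmitters can build. The dependence balance argument of Hekstra and Willems \cite{HW} gives such a limit, and Gastpar and Kramer \cite{GK} applied it to noisy feedback.

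The main result of Tandon and Ulukus \cite{TU} has two parts. The first is a set of dependence balance bounds for the MAC and the IC with generalized feedback (MAC-GF and IC-GF), which are their Theorems 1--5. The second is the exact evaluation of these bounds for three Gaussian models, in their Sections 10--12. The evaluation is the difficult part, because replacing an input distribution by a Gaussian one of equal covariance can violate the dependence balance constraint.

Their proof divides the input distributions into five classes. For noisy feedback, the critical class is handled by a multivariate version \cite{PP} of Costa's entropy power inequality (EPI), then the scalar EPI, and then a deformation of a $3\times3$ covariance matrix in two cases. For user cooperation, a new auxiliary variable is constructed, following Bross, Lapidoth and Wigger \cite{BLW}.

Later work has aimed at larger networks. For noiseless feedback and many users, Sula, Gastpar and Kramer \cite{SGK} proved that a Gaussian input with a constant auxiliary variable optimizes a dependence balance Lagrangian. They use the method of Geng and Nair \cite{GN}, which needs the existence of an optimizer, a two-letter inequality and a limiting argument. Gohari and Kramer \cite{GoK} obtained dependence balance bounds for general networks, proved that Gaussian distributions optimize them on Gaussian channels, and strengthened the known bounds for the Gaussian MAC-GF. We do not treat those stronger bounds.

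In this paper we prove both parts of the result of \cite{TU} directly. For noisy feedback, we take the smallest correlation coefficient at which Gaussian inputs would match the given sum-rate term. One linear estimate then bounds all the other terms. Defining a parameter through an entropy is an idea familiar from Bergmans' broadcast converse \cite{Ber}. Apart from the maximum entropy theorem, we need only the scalar EPI with one Gaussian summand. We include a proof of it, specialized from Rioul's argument \cite{Rio}. It was noted in \cite[Section 10.1]{TU} that the scalar EPI is enough when both transmitters see the same feedback. A sufficient statistic reduces the general case to that one.

For user cooperation, we keep the observation of \cite{TU} that dependence balance makes the inputs conditionally uncorrelated. We finish with a Cauchy--Schwarz step of the kind used by Cover and El Gamal \cite{CEG} for the Gaussian relay channel. The five general bounds all follow from one chain rule inequality.

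\section{System Model}

An IC-GF is a memoryless channel $p(y,f|x)$ with inputs $X=(X_1,X_2)$, receiver outputs $Y=(Y_1,Y_2)$ and feedback outputs $F=(F_1,F_2)$. Our $F_k$ is the $Y_{F_k}$ of \cite{TU}. The messages $W_1,W_2$ are independent and uniform. At time $i\le n$, the input $X_{ki}$ is a function of $(W_k,F_k^{i-1})$, and receiver $k$ decodes $W_k$ from $Y_k^n$. The capacity region is the closure of the set of nonnegative rate pairs attainable with vanishing average error probability. The MAC-GF is the case $Y_1=Y_2$, and $Y$ then denotes the common output.

The alphabets are finite except in the Gaussian models. In those models the noises are independent centered Gaussians of positive variance, and the inputs satisfy $\frac1n\sum_iE[X_{ki}^2]\le P_k$ with $P_k>0$. Every auxiliary variable $T$ satisfies the Markov chain $T\to X\to(Y,F)$. Logarithms are natural, and $C(x)=\frac12\log(1+x)$.

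\section{Cut-set Outer Bounds}

The cut-set region is the union, over all $p(x)$, of the pairs satisfying
\begin{gather}
R_1\le I(X_1;Y,F_2|X_2),\qquad R_2\le I(X_2;Y,F_1|X_1),\label{cs1}\\
R_1\le I(X;Y_1),\qquad R_2\le I(X;Y_2),\qquad R_1+R_2\le I(X;Y).\label{cs2}
\end{gather}
For the MAC, only the last inequality of (\ref{cs2}) matters.

\section{Outer Bounds for MAC-GF and IC-GF}

\begin{Theo}[Theorems 1--5 of \cite{TU}]\label{thm:general}
Let $(R_1,R_2)$ lie in the capacity region of a MAC-GF or an IC-GF with finite alphabets.

(a) There is a distribution $p(t_1,t_2,x)$ for which, with $T=(T_1,T_2)$, the rates satisfy (\ref{cs2}) and
\begin{gather}
R_1\le I(X_1;Y,F_2|X_2,T_2),\qquad R_2\le I(X_2;Y,F_1|X_1,T_1),\label{ind}\\
R_1+R_2\le I(X;Y,F|T),\label{sum}
\end{gather}
and for which the following dependence balance constraint holds:
\begin{equation}
I(X_1;X_2|T)\le I(X_1;X_2|F,T).\label{db0}
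\end{equation}

(b) Suppose that the channel has one of the two forms
\begin{align}
p(y,f|x)&=p(y|x)\,p(f_1|y)\,p(f_2|y),\label{nf}\\
p(y,f|x)&=p(y|x)\,p(f_1|x_2)\,p(f_2|x_1).\label{uc}
\end{align}
Then the same conclusion holds with a single variable $T$ in place of both $T_1$ and $T_2$, and with $|\mathcal T|\le|\mathcal X_1||\mathcal X_2|+3$.
\end{Theo}

We prove this theorem in the Appendix. For the Gaussian models below, the region in (b) is formed under $E[X_k^2]\le P_k$, with no restriction on the alphabet of $T$. The same proof places the capacity region in the closure of this region, and Theorems \ref{thm:nf} and \ref{thm:uc} show that it is already closed. Each of these regions lies inside the cut-set region, since the bounds in (\ref{ind}) are at most those in (\ref{cs1}).

We use (\ref{db0}) in the form
\begin{equation}
I(X;F|T)\le I(X_1;F|X_2,T)+I(X_2;F|X_1,T),\label{db}
\end{equation}
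as in \cite{KG,SGK}. By the chain rule, the slack in either form equals $I(X_1;F|X_2,T)-I(X_1;F|T)$. For real inputs, both sides of (\ref{db0}) can be infinite. The constraint is then understood as (\ref{db}), which is the form evaluated in \cite{TU}.

\section{Gaussian MAC with Noisy Feedback}

The first model is
\[
Y=X_1+X_2+Z,\qquad F_1=Y+Z_1,\qquad F_2=Y+Z_2,
\]
with noise variances $\sigma_Z^2,\sigma_{Z_1}^2,\sigma_{Z_2}^2$. It has the form (\ref{nf}). Hence $F$ drops out of the rate bounds and (\ref{cs2}) is redundant. The region $\DBNF$ of Theorem \ref{thm:general}(b) consists of the pairs with
\[
R_1\le I(X_1;Y|X_2,T),\qquad R_2\le I(X_2;Y|X_1,T),\qquad R_1+R_2\le I(X;Y|T)
\]
for some $(T,X)$ that satisfies (\ref{db}) and the power constraints.

For $0\le\rho\le1$, put
\[
g_1(\rho)=(1-\rho^2)P_1,\qquad g_2(\rho)=(1-\rho^2)P_2,\qquad g_3(\rho)=P_1+P_2+2\rho\sqrt{P_1P_2},
\]
and let $\mathcal R(\rho)$ be the set of pairs with
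\[
R_1\le C\big(g_1(\rho)/\sigma_Z^2\big),\qquad R_2\le C\big(g_2(\rho)/\sigma_Z^2\big),\qquad R_1+R_2\le C\big(g_3(\rho)/\sigma_Z^2\big).
\]
The cut-set region is $\bigcup_{0\le\rho\le1}\mathcal R(\rho)$ \cite{Oz}. For $N>0$, consider the inequality
\begin{equation}
C\big(g_3(\rho)/N\big)\le C\big(g_1(\rho)/N\big)+C\big(g_2(\rho)/N\big),\label{root}
\end{equation}
that is, $g_3\le g_1+g_2+g_1g_2/N$. Its left side increases with $\rho$ and its right side decreases. It is strict at $\rho=0$ and false at $\rho=1$. So it holds exactly on an interval $[0,\rho_N]$, where $\rho_N\in(0,1)$ gives equality. This is Ozarow's correlation coefficient for noise variance $N$.

\begin{Theo}\label{thm:nf}
For the Gaussian MAC with noisy feedback,
\[
\DBNF=\bigcup_{0\le\rho\le\rho_N}\mathcal R(\rho),\qquad\text{where}\quad
N=\sigma_Z^2+\frac{\sigma_{Z_1}^2\sigma_{Z_2}^2}{\sigma_{Z_1}^2+\sigma_{Z_2}^2}.
\]
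The whole region is generated by jointly Gaussian inputs of full power with $T$ constant.
\end{Theo}

The region given in \cite[Section 10]{TU} is the part of $\DBNF$ generated by jointly Gaussian triples $(T,X_1,X_2)$, with correlations $\rho_{12},\rho_{1T},\rho_{2T}$. Theorem \ref{thm:nf} therefore contains that evaluation, and shows that one may set $\rho_{1T}=\rho_{2T}=0$. For Gaussian inputs and noiseless feedback, the restriction of $\rho$ to such an interval is pointed out in \cite[Section II]{SGK}.

\section{Gaussian MAC and IC with User Cooperation}

In the other two models the feedback is
\[
F_1=\sqrt{h_{21}}X_2+Z_1,\qquad F_2=\sqrt{h_{12}}X_1+Z_2,
\]
and the forward channels are
\begin{align*}
\text{MAC:}\quad&Y=\sqrt{h_{10}}X_1+\sqrt{h_{20}}X_2+Z,\\
\text{IC:}\quad&Y_1=X_1+\sqrt bX_2+N_1,\qquad Y_2=\sqrt aX_1+X_2+N_2.
\end{align*}
All gains are nonnegative, and at least one of $h_{12},h_{21}$ is positive. Both models have the form (\ref{uc}). We write $\DBMU$ and $\DBIU$ for their regions in Theorem \ref{thm:general}(b).

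Let $\gamma_{jk}$ be the signal-to-noise ratio of transmitter $k$ at receiver $j$. The MAC has only $j=1$, with $\gamma_{1k}=h_{k0}P_k/\sigma_Z^2$. The IC has
\[
\gamma_{11}=\frac{P_1}{\sigma_{N_1}^2},\qquad\gamma_{12}=\frac{bP_2}{\sigma_{N_1}^2},\qquad
\gamma_{21}=\frac{aP_1}{\sigma_{N_2}^2},\qquad\gamma_{22}=\frac{P_2}{\sigma_{N_2}^2}.
\]
In both cases, put
\[
\gamma_k=\sum_j\gamma_{jk},\qquad\mu=\sum_j\sqrt{\gamma_{j1}\gamma_{j2}},\qquad
A_1=\gamma_1+\frac{h_{12}P_1}{\sigma_{Z_2}^2},\qquad A_2=\gamma_2+\frac{h_{21}P_2}{\sigma_{Z_1}^2}.
\]

\begin{Theo}[Sections 11 and 12 of \cite{TU}]\label{thm:uc}
Write $\rho=\rho_1\rho_2$ and $d_k=1-\rho_k^2$. Each of $\DBMU$ and $\DBIU$ is the union, over $(\rho_1,\rho_2)\in[0,1]^2$, of the pairs satisfying
\begin{align}
R_k&\le C(d_kA_k),\qquad k=1,2,\label{u1}\\
R_1+R_2&\le C\big(d_1A_1+d_2A_2+d_1d_2(A_1A_2-\mu^2)\big),\label{u2}\\
R_1+R_2&\le C\big(\gamma_1+\gamma_2+2\rho\mu+(1-\rho^2)(\gamma_1\gamma_2-\mu^2)\big),\label{u3}
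\end{align}
and, for the IC only,
\begin{equation}
R_j\le C\big(\gamma_{j1}+\gamma_{j2}+2\rho\sqrt{\gamma_{j1}\gamma_{j2}}\big),\qquad j=1,2.\label{u4}
\end{equation}
Both regions are generated by jointly Gaussian triples with $X_1\to T\to X_2$.
\end{Theo}

\section{Outline for Evaluating $\DBNF$, $\DBMU$ and $\DBIU$}

Given any admissible $(T,X)$, we will name the parameters of a Gaussian choice whose rate bounds are at least as large. We work with the residuals
\[
U_k=X_k-E[X_k|T],\qquad\text{which satisfy}\quad E[U_k^2]\le P_k,
\]
and we use two facts.

The first is the maximum entropy bound. Let $O=HX+\Xi$, where the noise $\Xi\sim\mathcal N(0,\Sigma)$ is nondegenerate and independent of $(X,B)$. Suppose that an estimate $\hat X$ computed from $B$ satisfies $E[(X-\hat X)(X-\hat X)^{\mathsf T}]\preceq K$. Then
\begin{equation}
I(X;O|B)\le h(O-H\hat X)-h(\Xi)\le\tfrac12\log\det\big(I+KH^{\mathsf T}\Sigma^{-1}H\big).\label{me}
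\end{equation}
Equality holds when $X-\hat X\sim\mathcal N(0,K)$ is independent of $B$.

The second fact is needed only for noisy feedback. It is the conditional scalar EPI with one Gaussian summand, and we prove it in the Appendix.

\begin{Lem}\label{lem}
Let $E[S^2]<\infty$ and $N>\sigma^2>0$. Let $(S,T)$, $Z\sim\mathcal N(0,\sigma^2)$ and $V\sim\mathcal N(0,N-\sigma^2)$ be independent. If $I(S;S+Z|T)=C(s/\sigma^2)$, then $I(S;S+Z+V|T)\ge C(s/N)$.
\end{Lem}

\section{Evaluation of $\DBNF$}

We prove Theorem \ref{thm:nf}. The pair $(F_1,F_2)$ is in linear bijection with
\[
\bar F=\frac{\sigma_{Z_2}^2F_1+\sigma_{Z_1}^2F_2}{\sigma_{Z_1}^2+\sigma_{Z_2}^2}=Y+V
\qquad\text{and}\qquad F_1-F_2=Z_1-Z_2.
\]
Here $V$ is Gaussian with variance $N-\sigma_Z^2$ and is uncorrelated with $Z_1-Z_2$. Hence $Z_1-Z_2$ is independent of $(T,X,\bar F)$, and we may replace $F$ by $\bar F$ in (\ref{db}).

Take $T$ constant and centered Gaussian inputs of full power and correlation $\rho$. The rate bounds give $\mathcal R(\rho)$, and (\ref{db}) becomes (\ref{root}). Thus $\mathcal R(\rho)\subseteq\DBNF$ for $0\le\rho\le\rho_N$.

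Conversely, let $(T,X)$ satisfy (\ref{db}) and the power constraints. Define $s\ge0$ by $I(X;Y|T)=C(s/\sigma_Z^2)$. By (\ref{me}) and the Cauchy--Schwarz inequality,
\begin{equation}
s\le E[(U_1+U_2)^2]\le P_1+P_2+2E[U_1U_2]\le g_3(1).\label{s}
\end{equation}
\emph{Let $\rho$ be the least number in $[0,1]$ with $s\le g_3(\rho)$.} Either $\rho=0$, or $s=g_3(\rho)$, in which case (\ref{s}) gives $E[U_1U_2]\ge\rho\sqrt{P_1P_2}$. In both cases,
\[
E\Big[\big(U_1-\rho\sqrt{P_1/P_2}\,U_2\big)^2\Big]\le P_1-2\rho^2P_1+\rho^2P_1=g_1(\rho).
\]
The variable being squared is $X_1$ minus a function of $(X_2,T)$. So (\ref{me}) gives
\begin{equation}
I(X_1;Y|X_2,T)\le C\big(g_1(\rho)/\sigma_Z^2\big),\qquad
I(X_1;\bar F|X_2,T)\le C\big(g_1(\rho)/N\big),\label{both}
\end{equation}
and the same holds with the users exchanged. The first of these bounds, together with $s\le g_3(\rho)$, places every rate pair allowed by $(T,X)$ in $\mathcal R(\rho)$.

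It remains to show that $\rho\le\rho_N$. This is clear if $\rho=0$. Otherwise $s=g_3(\rho)$. We apply Lemma \ref{lem} with $S=X_1+X_2$, and then (\ref{db}) and (\ref{both}), to get
\[
C\big(g_3(\rho)/N\big)\le I(X;\bar F|T)\le C\big(g_1(\rho)/N\big)+C\big(g_2(\rho)/N\big).
\]
This is (\ref{root}), so $\rho\le\rho_N$. \done

\subsection{Remarks}

The comparison with the cut-set bound can be read from Theorem \ref{thm:nf}. Let $\rho^*=\rho_{\sigma_Z^2}$. The set $\mathcal R(\rho^*)$ is a rectangle whose corner has sum rate $C(g_3(\rho^*)/\sigma_Z^2)$, and it contains $\mathcal R(\rho)$ for all $\rho>\rho^*$. The equation $g_3=g_1+g_2+g_1g_2/N$ shows that $\rho_N$ is continuous and strictly decreasing in $N$. Hence $\rho_N<\rho^*$, and the largest sum rate in $\DBNF$ is strictly below that of the cut-set region. As $N\downarrow\sigma_Z^2$, we recover the cut-set region.

The same equation gives
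\[
\rho_N\le\frac{\sqrt{P_1P_2}}{2N}.
\]
So as both feedback noise variances tend to infinity, $\DBNF$ shrinks to $\mathcal R(0)$, the capacity region without feedback. For common feedback $F_1=F_2=Y+V$, the proofs apply with $\bar F=F_1$ and $N=\sigma_Z^2+\sigma_V^2$.

\section{Evaluation of $\DBMU$ and $\DBIU$}

We prove Theorem \ref{thm:uc}. Let $T,G_1,G_2$ be independent standard Gaussians and put
\[
X_k=\sqrt{P_k}\,\big(\rho_kT+\sqrt{d_k}\,G_k\big).
\]
Then $I(X_1;X_2|T)=0$, so dependence balance holds. We compute the rate bounds from the equality case of (\ref{me}), using the $2\times2$ identity $\det(I+KM)=1+\operatorname{tr}(KM)+\det K\det M$. With the inputs scaled to unit power, $M=H^{\mathsf T}\Sigma^{-1}H$ equals
\[
\begin{pmatrix}A_1&\mu\\\mu&A_2\end{pmatrix}\ \text{for the output }(Y,F),\qquad
\begin{pmatrix}\gamma_1&\mu\\\mu&\gamma_2\end{pmatrix}\ \text{for the output }Y.
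\]
Thus (\ref{ind}) and (\ref{sum}) become (\ref{u1}) and (\ref{u2}), and (\ref{cs2}) becomes (\ref{u3})--(\ref{u4}). This proves one inclusion.

Conversely, let $(T,X)$ satisfy (\ref{db}) and the power constraints. By symmetry, assume $h_{21}>0$. After the noise entropies are cancelled, (\ref{db}) reads
\[
h(F_1,F_2|T)\le h(F_1|X_1,T)+h(F_2|X_2,T).
\]
The left side is at least $h(F_1|T)+h(F_2|F_1,X_2,T)=h(F_1|T)+h(F_2|X_2,T)$. Hence $I(X_1;F_1|T)=0$, as observed in \cite{TU}. It follows that $0=E[U_1F_1]=\sqrt{h_{21}}\,E[U_1U_2]$, so
\begin{equation}
E[U_1U_2]=0.\label{unc}
\end{equation}

Put $m_k=E[X_k|T]$ and $\rho=|E[X_1X_2]|/\sqrt{P_1P_2}$. By (\ref{unc}) and the Cauchy--Schwarz inequality,
\[
\rho=\frac{|E[m_1m_2]|}{\sqrt{P_1P_2}}\le\sqrt{\frac{E[m_1^2]}{P_1}}\,\sqrt{\frac{E[m_2^2]}{P_2}}.
\]
We can therefore factor $\rho=\rho_1\rho_2$ with $0\le\rho_k\le\sqrt{E[m_k^2]/P_k}\le1$. Then $E[U_k^2]\le P_k-E[m_k^2]\le d_kP_k$. With $U=(U_1,U_2)^{\mathsf T}$, we obtain
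\[
E[UU^{\mathsf T}]\preceq\begin{pmatrix}d_1P_1&0\\0&d_2P_2\end{pmatrix},\qquad
E[XX^{\mathsf T}]\preceq\begin{pmatrix}P_1&\pm\rho\sqrt{P_1P_2}\\\pm\rho\sqrt{P_1P_2}&P_2\end{pmatrix},
\]
where the sign is that of $E[X_1X_2]$. Up to this sign, these are the matrices of the Gaussian choice above. Now apply (\ref{me}). The estimates $(m_1,X_2)$ and $(X_1,m_2)$ give (\ref{u1}), and the estimate $(m_1,m_2)$ gives (\ref{u2}). The estimate $0$ gives (\ref{u3})--(\ref{u4}) with $\pm\rho$ in place of $\rho$, and the plus sign gives the larger bounds. \done

\subsection{Remarks}

If $h_{12}=h_{21}=0$, the constraint (\ref{db}) is vacuous. The inputs of every code are then independent given the variable $T$ defined in the Appendix. So (\ref{unc}) holds for codes, and (\ref{u1})--(\ref{u4}) is still an outer bound.

Now let $h_{12}+h_{21}>0$ again, and let all $\gamma_{jk}$ be positive. We show that both regions are strictly smaller than the cut-set region. For Gaussian inputs of correlation $r$, the cut-set bounds are $R_k\le C((1-r^2)A_k)$ together with (\ref{u3})--(\ref{u4}) at $\rho=r$.

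For the MAC, we have $\mu^2=\gamma_1\gamma_2$. Comparing the two sides at $r=0$ and $r=1$ shows that some $r\in(0,1)$ satisfies
\[
C\big((1-r^2)A_1\big)+C\big((1-r^2)A_2\big)=C(\gamma_1+\gamma_2+2r\mu).
\]
The pair $R_k=C((1-r^2)A_k)$ then lies in the cut-set region. Membership in $\DBMU$ would require $\max(\rho_1,\rho_2)\le r\le\rho_1\rho_2$, which is impossible.

For the IC, we have $A_1+A_2>\sum_{j,k}\gamma_{jk}$, so by symmetry we may assume $A_1>\gamma_{11}+\gamma_{12}$. Choose $r\in(0,1)$ with
\[
(1-r^2)A_1=\gamma_{11}+\gamma_{12}+2r\sqrt{\gamma_{11}\gamma_{12}},
\]
and put $R_1=C((1-r^2)A_1)$. Since $\mu^2\le\gamma_1\gamma_2$, the bound (\ref{u3}) at $\rho=r$ exceeds $R_1$. So the cut-set region contains $(R_1,R_2)$ for some $R_2>0$. Membership in $\DBIU$ would require $\rho_1\le r\le\rho_1\rho_2$, which forces $\rho_2=1$ and hence $R_2=0$. Some condition on the gains is needed, because the cut-set bound is tight when $a=b=0$.

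Finally, let both cooperation noise variances of the MAC tend to infinity. Then $A_k\to\gamma_k$ and $A_1A_2-\mu^2\to0$. By (\ref{u1}) and (\ref{u2}), $\DBMU$ shrinks to the capacity region without cooperation.

\section{Conclusions}

We have reproved the outer bounds of Tandon and Ulukus and their three Gaussian evaluations. The evaluations use only linear estimates, the maximum entropy theorem and a one-dimensional change of variables. For noisy feedback, the key step is to choose the correlation coefficient from the sum-rate term. The Gaussian input chosen in this way satisfies dependence balance whenever the original input does, so its covariance needs no correction. The resulting bound depends on the feedback links only through the single number $\rho_N$.

\section{Appendix}

\subsection{Proof of Theorem \ref{thm:general}}

Fix a code and write $W=(W_1,W_2)$. Let $O$ be any fixed selection of the outputs $(Y,F)$. Let $J$ be $W_1$, $W_2$ or a constant, and let $B_i$ be a function of $(J,O^{i-1})$. The channel is memoryless, so $(W,O^{i-1})\to(X_{1i},X_{2i})\to O_i$ is a Markov chain. Therefore
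\begin{align}
I(W;O^n|J)&=\sum_{i=1}^nI(W;O_i|J,O^{i-1})\nonumber\\
&\le\sum_{i=1}^nI(W,O^{i-1};O_i|B_i)\le\sum_{i=1}^nI(X_{1i},X_{2i};O_i|B_i).\label{chain}
\end{align}
Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Let $(X,Y,F)$ be the inputs and outputs at time $Q$, and put $T=(Q,F^{Q-1})$.

Fano's inequality and (\ref{chain}) give the following bounds, and those with the users exchanged, up to an additive term $\epsilon_n\to0$. A dash denotes a constant.
\[
\begin{array}{c|c|c|l}
O&J&B_i&\text{bound}\\\hline
(Y,F)&W_2&(X_{2i},F^{i-1})&R_1\le I(X_1;Y,F|X_2,T)\\
(Y,F)&-&F^{i-1}&R_1+R_2\le I(X;Y,F|T)\\
(Y,F_2)&W_2&X_{2i}&R_1\le I(X_1;Y,F_2|X_2)\\
Y_1&-&-&R_1\le I(X;Y_1)\\
Y&-&-&R_1+R_2\le I(X;Y)
\end{array}
\]
The last three rows are (\ref{cs1}) and (\ref{cs2}). In them we dropped the conditioning on $Q$, which can only increase the bounds because $Q\to X\to(Y,F)$.

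The inputs at time $i$ are functions of $(W,F^{i-1})$, so the chain rule gives $I(W;F^n)=nI(X;F|T)$. Using the independence of the messages, and then (\ref{chain}) with $O=F$, $J=W_k$ and $B_i=(X_{ki},F^{i-1})$, we get
\begin{align*}
nI(X;F|T)&\le I(W_1;F^n|W_2)+I(W_2;F^n|W_1)\\
&\le nI(X_1;F|X_2,T)+nI(X_2;F|X_1,T).
\end{align*}
This is (\ref{db}).

Under (\ref{nf}) or (\ref{uc}), $F_1$ is independent of $X_1$ given $(X_2,Y,F_2,T)$. So $F_1$ can be deleted from the first row of the table, and $F_2$ from its counterpart for user 2. This gives the inequalities of (b) up to $\epsilon_n$. The argument so far also applies to the Gaussian models, where $E[X_k^2]\le P_k$, and it proves the closure statement made after the theorem.

For finite alphabets, we use the support lemma \cite[Appendix C]{EGK}. It states that the averages over $T$ of any $m$ continuous functions of $p(x|t)$ can be reproduced by a variable $T$ with at most $m$ values. We preserve $|\mathcal X_1||\mathcal X_2|-1$ input probabilities, the three rate bounds involving $T$, and the slack in (\ref{db}). This gives $|\mathcal T|\le m=|\mathcal X_1||\mathcal X_2|+3$. Such distributions form a compact set, so we can pass to the limit and remove $\epsilon_n$. This proves (b).

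For (a), take the limiting distribution just obtained, and regard $T$ as an element of $\mathbb Z_m$. Let $T_1$ be uniform on $\mathbb Z_m$ and independent of $(T,X,Y,F)$, and put $T_2=T-T_1$. Each $T_k$ alone is independent of $(X,Y,F)$, so (\ref{ind}) reduces to (\ref{cs1}), which we have proved. The pair $(T_1,T_2)$ is equivalent to $T$ together with an independent variable, so (\ref{sum}) and (\ref{db0}) are unchanged. \done

\subsection{Proof of Lemma \ref{lem}}

This is Rioul's argument \cite{Rio}, specialized to one Gaussian summand. Put $Y=S+Z$, and let $G\sim\mathcal N(0,s+\sigma^2)$ be independent of $(T,V)$. The hypothesis says that $h(Y|T)=h(G)$.

The conditional density $p(y|t)$ is a convolution with the density of $Z$. It is therefore positive, continuous in $y$ and uniformly bounded. Let $\phi_t$ be the increasing map that sends each quantile of $G$ to the same quantile of $p(\cdot|t)$. Then $(T,\phi_T(G),V)$ has the law of $(T,Y,V)$, and $\phi_t'(u)=p_G(u)/p(\phi_t(u)|t)>0$. Hence $\log\phi_T'(G)$ is integrable, and
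\begin{equation}
E[\log\phi_T'(G)]=h(Y|T)-h(G)=0.\label{zero}
\end{equation}

Put $\lambda=(s+\sigma^2)/(s+N)\in(0,1)$, $L=G+V$ and $D=G-\lambda L$. The jointly Gaussian variables $L$ and $D$ are uncorrelated, so $L$, $D$ and $T$ are independent. For fixed $(T,D)$, the variable
\[
\phi_T(G)+V=\phi_T(\lambda L+D)+(1-\lambda)L-D
\]
is an increasing function of $L$, with derivative $\lambda\phi_T'(G)+1-\lambda$. We condition on $D$, change variables, and use the concavity of the logarithm:
\begin{align*}
h(Y+V|T)&\ge h\big(\phi_T(G)+V\,\big|\,T,D\big)\\
&=h(L)+E\big[\log\big(\lambda\phi_T'(G)+1-\lambda\big)\big]\\
&\ge h(L)+\lambda E[\log\phi_T'(G)].
\end{align*}
By (\ref{zero}), the last line equals $h(L)=\frac12\log(2\pi e(s+N))$. Subtracting $h(Z+V)=\frac12\log(2\pi eN)$ proves the lemma. \done

\end{document}
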